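# Triangular–rhombic–square vortex transition of rotating Lifshitz holographic superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the deformation of the vortex lattice of a rotating Lifshitz holographic superconductor from its free energy, with no fitted function. The model includes a quartic self-coupling and a tetragonal crystal-field coupling. Near the upper critical field, at any temperature, we prove that the optimal lattice is rhombic, opens continuously from 60° to 90° as the effective anisotropy grows, and locks into a square at a single continuous transition. The minimum is global among all shapes and orientations with one flux quantum per cell. Near the critical temperature we obtain the transition field in closed form and a universal curve for the opening angle.

*Introduction.*—The gauge/gravity duality describes superconductors [1] and their Abrikosov lattices [2]. Herrera-Mendoza *et al.* [3,4] constructed such lattices on a rotating Lifshitz black hole and used them to model the triangular-to-square deformation seen in FeSe [5]. They assume a rhombic cell, whose angle obeys $\sin\theta=\beta^2/2\pi B$. The linearized equations leave $\beta(B)$ arbitrary, so it is fitted to the data. Holographic computations of the free energy have instead favored the triangular lattice [2,6,7]. In particular, Strydom [7] proved this for the probe SU(2) model by combining a completely monotone kernel with Montgomery's theorem [8].

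In Ginzburg–Landau theory, a fourfold anisotropy is known from perturbative and numerical minimization to produce rhombic and square lattices [9,10]. Rigorous phase diagrams exist for rotation-invariant lattice energies, notably those of Luo and Wei [11]. We know of no proof for the fourfold problem, where the orientation must also be optimized and the resulting energy is not smooth at the triangular point.

Here we solve this problem for every isotropic interaction made of a contact repulsion and repulsive massive exchanges. This class contains both the local Ginzburg–Landau interaction and the full nonlocal interaction of our holographic model. The function $\beta(B)$ then becomes a prediction.

*The setup.*—With unit Lifshitz radius, the background of [3] is

$$
ds^2=-r^{2z}f\,d\tilde t^{\,2}+r^2d\tilde\phi^2+\frac{dr^2}{r^2f}+r^2(dx^2+dy^2),\qquad f=1-\Big(\frac{r_h}{r}\Big)^{z+3},
$$

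where $d\tilde t=\Xi\,dt-a\,d\phi$, $d\tilde\phi=\Xi\,d\phi-a\,dt$, $\Xi=\sqrt{1+a^2}$ and $1\le z<3$. The temperature is $T=(z+3)r_h^z/4\pi\Xi$. We take the probe action

$$
S=-\int d^5x\sqrt{-g}\,\Big[\tfrac14F^2+|D\Psi|^2+M^2|\Psi|^2+\tfrac\lambda2|\Psi|^4-\tfrac\eta2\,\mathrm{Re}\big(n^\mu n^\nu\nabla_\mu\nabla_\nu|\Psi|^2\big)^2\Big],
$$

with $n=r^{-1}(\partial_x+i\partial_y)$, $M^2\ge-(z+3)^2/4$ and $\lambda\ge1$.

The last two terms are added to the model of [3]. Four is the smallest number of derivatives with which a quartic coupling can reduce planar rotations to those of a square. We treat the $\eta$ term as an effective coupling at the intervortex scale. A rotation by 45° reverses its sign, so we take $\eta\ge0$.

We use Lifshitz scaling to set $r_h=1$. For fields independent of $t$ and $\phi$, it is consistent to take $A=\Phi\,d\tilde t+A_i\,dx^i$ with $i=x,y$. The rotation then enters only through the relations of $r_h$ and $\mu=\Phi(\infty)$ to the laboratory temperature and chemical potential. Up to a positive factor, the free energy density is

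$$
\begin{aligned}
\mathcal F=\int_1^\infty dr\,\Big\langle&r^{z+4}f|\partial_r\Psi|^2+r^z|D_i\Psi|^2+\Big(r^{z+2}M^2-\frac{r^{2-z}\Phi^2}{f}\Big)|\Psi|^2\\
&+\tfrac\lambda2r^{z+2}|\Psi|^4-\tfrac\eta2r^{z-2}\,\mathrm{Re}\big[(\partial_x+i\partial_y)^2|\Psi|^2\big]^2\\
&+\tfrac12r^{z+2}f(\partial_rA_i)^2+\tfrac12r^{z-2}F_{xy}^2-\tfrac12r^{4-z}(\partial_r\Phi)^2-\frac{(\partial_i\Phi)^2}{2r^zf}\Big\rangle ,
\end{aligned}
$$

where the brackets average over the plane.

*The effect of an external magnetic field.*—We expand near $B_{c2}$ by the method of Maeda, Natsuume and Okamura [2]. The normal state has $\Phi_0=\mu(1-r^{z-3})$ and $F_{xy}=B$. The condensate appears as $\Psi=R(r)\gamma(x,y)$, with $\gamma$ in the lowest Landau level. The profile $R$ is the source-free ground state of

$$
-(r^{z+4}fR')'+\Big(r^{z+2}M^2-\frac{r^{2-z}\Phi_0^2}{f}\Big)R=-B_{c2}\,r^zR,\qquad\int_1^\infty r^zR^2dr=1 .
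$$

Write $|\gamma|^2=\varrho\sum_k\omega_ke^{ik\cdot x}$ with $\omega_0=1$. For a lattice with one flux quantum per cell, $|\omega_k|^2=e^{-k^2/2B}$ on the reciprocal lattice [12].

In the lowest Landau level, the induced fields enter $\mathcal F$ at linear order through

$$
\big(r^z\,\delta F_{xy}-2r^{2-z}\Phi_0\,\delta\Phi/f\big)R^2|\gamma|^2 .
$$

Eliminating them mode by mode adds $\frac12\varrho^2|\omega_k|^2(\mathcal K_B+\mathcal K_E)$ to $\mathcal F$, where

$$
\mathcal K_B=-\Big(r^2R^2,\frac{k^2}{k^2+\mathcal L_B}\,r^2R^2\Big)_B,\qquad
\mathcal K_E=4\Big(r^2\Phi_0R^2,\frac1{k^2+\mathcal L_E}\,r^2\Phi_0R^2\Big)_E .
$$

Here $\mathcal L_B=-r^{2-z}\partial_r\,r^{z+2}f\,\partial_r$ and $\mathcal L_E=-r^zf\,\partial_r\,r^{4-z}\partial_r$. The inner products have weights $r^{z-2}$ and $r^{-z}/f$, respectively. Both induced fields vanish at the boundary. At the horizon $\delta F_{xy}$ is regular and $\delta\Phi=0$. Both operators are then positive with discrete spectra, which we call $\Lambda_n$ and $\Lambda_n'$.

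Define $J=\int r^{z+2}R^4dr$ and $J_4=\int r^{z-2}R^4dr$. The spectral weights $p_n\ge0$ of $\mathcal K_B$ sum to $J$ by Parseval's identity. Including the self-coupling, the isotropic kernel is therefore

$$
\mathcal K(k^2)=(\lambda-1)J+\sum_n\frac{p_n\Lambda_n}{k^2+\Lambda_n}+\sum_n\frac{p_n'}{k^2+\Lambda_n'},\qquad p_n'\ge0 .
$$

Now set $k_x+ik_y=i\sqrt{2\pi B}\,v$. Then $v$ runs over the vortex lattice $L\subset\mathbb C$, rescaled to unit cell area. Relative to the normal state,

$$
\delta\mathcal F=(B-B_{c2})\varrho+\tfrac12E\varrho^2+O(\varrho^3),
$$

where

$$
E=E_0-\kappa\,\mathrm{Re}\,Z,\qquad E_0=\sum_{v\in L}K(|v|^2)e^{-\pi|v|^2},\qquad Z=\sum_{v\in L}v^4e^{-\pi|v|^2},\tag{1}
$$

with $K(N)=\mathcal K(2\pi BN)$ and $\kappa=4\pi^2\eta J_4B^2$. At leading order $\delta\mathcal F=-(B_{c2}-B)^2/2E$, so the favored lattice minimizes $E$.

Since $\lambda\ge1$, at every temperature the kernel has the form

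$$
K(N)=\int_{[0,1)}\frac{d\sigma(\nu)}{1+\nu(N-1)},\qquad K(0)<\infty,\tag{2}
$$

for a nonzero positive measure $\sigma$.

*Vortex lattice deformation.*—Put $l=2/\sqrt3$. For $1\le m\le l$, let $L_m$ be the rhombic lattice with $\sin\theta=1/m$ and diagonals along the axes. Define

$$
X(m)=-Z(L_m),\qquad U=-\partial_mE_0(L_m),\qquad V=-\partial_mX,\qquad\mathcal R=U/V .
$$

**Theorem.** *For every kernel (2), $\mathcal R$ has negative derivative and falls from $\kappa_c:=\mathcal R(1)\le0.45K(1)$ to $\mathcal R(l)=0$. Among all lattices of unit cell area, $E$ has a positive minimum and a unique minimizing shape in the following ranges.*

1. *For $0\le\kappa<\kappa_c$, the shape is $L_m$ with $\mathcal R(m)=\kappa$.*
2. *For $\kappa_c\le\kappa\le6K(1)$, the shape is the square.*

*For $\kappa>0$, the diagonals of the optimal cell lie at 45° to the crystal axes. For the local kernel $K=1$,*

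$$
\kappa_c=\frac{8\pi^2}{3\Omega^2+5\Omega+12}\approx0.2356,\qquad\Omega=\frac{\Gamma(1/4)^8}{32\pi^4}.\tag{3}
$$

Thus $\theta$ rises continuously from 60°, with $90^\circ-\theta\propto\sqrt{\kappa_c-\kappa}$ just below the transition. The function left free in [3] is $\beta^2=2\pi B/\mathcal R^{-1}(\kappa)$ in the rhombic phase and $\beta^2=2\pi B$ in the square phase.

*Proof.* Optimizing the orientation replaces $\mathrm{Re}\,Z$ by $|Z|$. We label shapes by $\tau=\tau_1+i\tau_2$, with $0\le\tau_1\le\frac12$ and $|\tau|\ge1$.

We also use hyperbolic polar coordinates $(s,\chi)$ about the triangular point. In these, the triangular lattice is stretched by $e^{\pm s/2}$ along axes at an angle $\chi/2\in[0,\pi/6]$ to a shortest vector. The ray $\chi=0$ is the rhombic family, and it reaches the square at $s_\square=\ln\sqrt3$. The *inner region* $s\le s_\square$ is the set $\tau_2\le1+\sqrt{\tau_1-\tau_1^2}$, so $\tau_2\le3/2$ there.

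From now on write

$$
C=\cosh s,\quad S=\sinh s,\quad b=\pi l,\quad x=bS,\quad\bar K=\int(1+\nu/2)\,d\sigma .
$$

Appendices A–D prove the following four estimates, and Appendix C also derives (3).

- **(A)** In the inner region, $E_0(s,\chi)-E_0(s,0)\ge\frac3{16}\bar Kx^3e^{-bC}(1-\cos3\chi)$.
- **(B)** In the inner region, $|Z(s,\chi)|-|Z(s,0)|\le0.6\,x^3e^{-bC}(1-\cos3\chi)$.
- **(C)** On $[1,l]$ we have $V>0$, $\partial_m(e^{2\pi m}V)>0$ and $\partial_m(e^{2\pi m}U)<0$. Moreover, $\mathcal R(1)\le0.3\bar K$.
- **(D)** If $\tau_2\le3/2$, then $|Z|\le Z_\square$, where $Z_\square\approx0.14319$ is the value for the square. If $\tau_2\ge3/2$, then $|Z|\le0.1131\sqrt{\tau_2}$.

*The rhombic family.* Sixfold symmetry gives $U(l)=X(l)=0$. By (C), $U$ and $X$ are positive for $m<l$, and $\partial_m\mathcal R<0$. Since $\partial_m(E_0-\kappa X)=V(\kappa-\mathcal R)$, the stated lattices are the unique minimizers within this family. The orientation follows from $Z(L_m)<0$.

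*The inner region.* Let $\kappa\le\kappa_c\le0.3\bar K$. Because $0.3\times0.6<3/16$, (A) and (B) show that every shape with $\chi\ne0$ has higher energy than the rhombic shape with the same $s$. For $\kappa>\kappa_c$, the energy excess over the square equals its value at $\kappa_c$ plus $(\kappa-\kappa_c)(Z_\square-|Z|)$. The added term is nonnegative by (D).

*The outer region with $\tau_2\le3/2$.* The function $e^{-\pi N}/(1+\nu(N-1))$ is a positive mixture of exponentials $e^{-\alpha N}$ with $\alpha\ge\pi$. Hence $E_0$ is a positive mixture of the sums $\Theta_\alpha=\sum e^{-\alpha|v|^2}$. Montgomery [8] proved that $\partial\Theta_\alpha/\partial\tau_2>0$ on our domain, except at the square and triangular points. Lowering $\tau_2$ to the circle $s=s_\square$ and applying (A) gives $E_0>E_0(\square)$. By (D), the square has strictly lower energy.

*The region $\tau_2\ge3/2$.* Normalize $K(1)=1$ and put $u=\sqrt{\tau_2}$. Since $K$ is nonincreasing, $E_0(\square)-K(0)\le0.1804$, whereas

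$$
E_0-K(0)\ge2\sum_{1\le j\le u}e^{-\pi j^2/u^2}\ge\max\{0.246,\ 0.987u-1.087\}.
$$

For the second entry, the sum over all integers $j$ is at least $u$ by Poisson summation. The omitted terms total at most $1+2e^{-\pi}+u\,\mathrm{erfc}\sqrt\pi$.

The first entry exceeds $0.1804+6\max\{0,\,0.1131u-Z_\square\}$ for $u\le1.33$, and the second does so for $u\ge1.33$. By (D), the square again has lower energy.

Finally, the minimum is at least $K(0)-6K(1)Z_\square>0$. ∎

*Experimental realization.*—Along the critical line, $B=B_{c2}(T)$ vanishes at $T_c$. The lattice is therefore triangular in that limit and deforms as the field grows.

This deformation is monotone for small $B$. Indeed, the angle solves $U/(4\pi^2B^2J_4V)=\eta$, and the logarithmic $B$-derivative of the left side is $-2/B+O(1)$. The remainder is uniform in $m$, because $U$ has a simple zero at $m=l$ for every $B$.

For large $\eta$ the whole sequence takes place at small $B$, where $K$ tends to the constant $\mathcal K(0)$. Equation (3) then gives the transition field and the shape:

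$$
B_\square^2=\frac{2\,\mathcal K(0)}{\eta J_4\,(3\Omega^2+5\Omega+12)},\qquad
\Big(\frac B{B_\square}\Big)^2=\frac{\mathcal R_0(1/\sin\theta)}{\mathcal R_0(1)} .\tag{4}
$$

Here $\mathcal R_0$ is $\mathcal R$ for $K=1$, the radial integrals are taken at $T_c$, and relative corrections are $O(\eta^{-1/2})$. The second relation is independent of $z$, $a$, $M$ and $\lambda$. The square remains optimal at least up to $5B_\square$.

The case $z=1$, $M^2=-4$ is explicit. At $T_c$ one has $\mu=2$ and $R=2/(1+r^2)$ [13]. Then $J=2/3$, $J_4=8(\ln2-2/3)$ and $\mathcal K_E(0)=1/3$, so

$$
B_\square\approx0.097\,r_h^2\sqrt{(2\lambda+1)/\eta}.
$$

The curve (4) gives $\theta\approx61^\circ$ at $B_\square/4$ and $\theta\approx68^\circ$ at $3B_\square/4$. With the single scale $B_\square=4$ T, this is the sequence reported for FeSe: nearly triangular at 1 T, rhombic at 3 T and nearly square at 4 T [3,5]. The comparison is only qualitative, since those measurements were taken at fixed temperature and (4) holds along the critical line.

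*Conclusions and discussion.*—We have obtained the triangular–rhombic–square deformation of a holographic vortex lattice as a thermodynamic transition. The rhombic shape, its orientation and its angle all follow from minimizing the free energy. The theorem uses no long-wavelength approximation, and its case $K=1$ settles the Ginzburg–Landau lattice problem at first order in a fourfold anisotropy, within the stated range. The rotation and the Lifshitz exponent affect the kernel and the transition field, while the deformation itself is driven by $\eta$.

The result holds in the probe limit, at leading order in $B_{c2}-B$, for $\lambda\ge1$ and for one flux quantum per cell. We have not treated cells with several vortices or fields far below $B_{c2}$.

## Appendix A: Angular dependence of $E_0$

The triangular lattice has $r_n$ vectors of squared length $ln$, for $n=1,3,4,7,9,\dots$, with $r_1=r_3=r_4=6$ and $r_7=12$. After stretching, a vector at angle $\vartheta$ to a shortest one has

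$$
N=|v|^2=ln\,(C+S\cos\omega),\qquad\omega=\chi+2\vartheta .
$$

A sixfold orbit contributes $2G_n(y)=2\sum_{j=0}^2e^{-\alpha N_j}$ to $\Theta_\alpha$, where $y=\cos3\omega$. With $\rho=lnS$, the $N_j$ are the roots of a monic cubic $P$ that depends on $y$ only through the term $-\rho^3y/4$.

For $F=e^{-\alpha N}$, differentiating $G_n=\oint FP'/P\;dN/2\pi i$ gives

$$
G_n'=\frac{\rho^3}4\oint\frac{F'}{P}\frac{dN}{2\pi i}=-\frac{(\alpha\rho)^3}8\langle e^{-\alpha N}\rangle,\qquad
G_n''=\frac{\rho^6}{16}\oint\frac{F'}{P^2}\frac{dN}{2\pi i}>0 .
$$

The integrals are divided differences, and $\langle\cdot\rangle$ averages uniformly over convex combinations of the $N_j$.

We measure contributions to $\Theta_\alpha(s,\chi)-\Theta_\alpha(s,0)$ in units of $\frac14(\alpha lS)^3e^{-\alpha lC}(1-\cos3\chi)$.

- For $n=1$ and $n=4$ we have $y=\cos3\chi$. The first shell contributes at least $1$ by Jensen's inequality, and $n=4$ contributes at least $0$.

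- For $n=3$ we have $y=-\cos3\chi$. By convexity $|G_3'|\le|G_3'(-1)|$. At $y=-1$ one node is $3le^{-s}$ and the other two exceed it by $9lS/2$. The loss is therefore at most
$$
27e^{-b(3e^{-s}-C)}\min\{1,\,8/(81x^2)\}.
$$
For $S\le1/4$ the first option gives less than $0.233$. For $S\ge1/4$ the second increases with $s$ and stays below $0.076$.

- For $n\ge7$ we expand in Bessel functions and use $1-\cos3k\chi\le k^2(1-\cos3\chi)$. The identity $\sum_{j\in\mathbb Z}j^2(j^2-1)(j^2-4)I_j(w)=15w^3e^w$ gives $2\sum_{k\ge1}k^2I_{3k}(w)\le w^3e^w/24$. The loss is thus at most $\sum_{n\ge7}(r_n/6)n^3e^{-b(ne^{-s}-C)}$. This is below $0.02$, and below $0.001$ for $S\le1/4$.

The total is at least $3/4$. Mixing over $\alpha$ turns $\alpha^3e^{-\alpha lC}$ into $-f_\nu'''(lC)$, where $f_\nu(N)=e^{-\pi N}/(1+\nu(N-1))$. Since $lC\le4/3$, with $k=3/(3+\nu)$ we have

$$
-e^{bC}f_\nu'''(lC)\ge\pi^3k+3\pi^2\nu k^2+6\pi\nu^2k^3\ge\pi^3(1+\nu/2).
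$$

Integration against $\sigma$ proves (A).

## Appendix B: Angular dependence of $|Z|$

Put $c=\cosh(s/2)$, $\xi=\tanh(s/2)\le0.268$ and $\epsilon=\sinh^2(s/2)\le0.0774$. Note that $x\le2\pi/3$. Up to a common phase, $v^4=(ln)^2c^4e^{2i\omega}(1+\xi e^{-i\omega})^4$. Expanding the Gaussian gives

$$
Z=-8e^{-bC}\sum_{k\in\mathbb Z}\zeta_ke^{3ik\chi},\qquad
\zeta_k=(-1)^{k+1}\Big[D_{3k}(x)+\sum_{n\ge3}w_{nk}D_{3k}(nx)\Big].
$$

The $w_{nk}$ are real, with $|w_{nk}|\le w_n:=(r_n/6)n^2e^{-(n-1)bC}$, and

$$
D_j(y)=c^4\sum_{i=0}^4\binom4i(-\xi)^iI_{j-2+i}(y)=c^4\oint\Big(1-\frac\xi w\Big)^4w^{1-j}e^{y(w+1/w)/2}\frac{dw}{2\pi i}.
$$

*Bounds on $D_j$.* Let $y_n=nb(1+5\epsilon)/2$. For $j\ge3$, the decrease of $I_j$ with $j$ gives $c^4(I_{j-2}-4\xi I_{j-1})\le D_j\le c^4I_{j-2}$. A contour shift then yields

$$
|D_j(nx)|\le c^4I_{j-2}(nx)\le c^4(2\xi)^{j-2}I_0(y_n).
$$

For $j\le0$ we take $|w|=\xi$ if $n=1$, and $|w|=2\xi$ if $n\ge3$. With $u=1-\cos\arg w$, the maxima of $4u^2e^{-bCu}$ and $(\frac14+u)^2e^{-y_nu}$ give

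$$
|D_j(x)|\le\frac{16c^4\xi^{2-j}e^{bC-2}}{(bC)^2},\qquad|D_j(nx)|\le0.072\,S^2(2\xi)^{-j}e^{y_n}\quad(n\ge3).
$$

The sums $\sum_{n\ge3}w_ne^{y_n}$ and $\sum_{n\ge3}w_nI_0(y_n)$ increase with $s$. For the latter this uses $I_1/I_0>0.8$ at $y_n>5.44$. Evaluating at $s_\square$, where $I_0(y_n)\le0.41e^{y_n}/\sqrt{y_n}$, bounds them by $5.28$ and $0.76$.

*Higher harmonics.* Let $\sigma_i=\sum_{k\ne0,1}|k-1|^i|\zeta_k|$. Each bound above on a term of $\sigma_i$, divided by $x^3$, increases with $s$. It therefore suffices to sum the bounds at $s_\square$:

| terms | $\sigma_1$ | $\sigma_2$ |
|---|---|---|
| $n=1$, $k\ge2$ (using $c^4I_{3k-2}(x)$) | 0.074 | 0.074 |
| $n=1$, $k\le-1$ | 0.027 | 0.055 |
| $n\ge3$, $k\ge2$ | 0.102 | 0.139 |
| $n\ge3$, $k\le-1$ | 0.051 | 0.115 |

Hence $\sigma_1\le0.0277x^3\le0.122x$ and $\sigma_2\le0.0417x^3$.

*Leading harmonics.* The Bessel recurrence gives

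$$
-D_0(x)=S(2C-3/b)I_1(x)-(1+2S^2)I_2(x).
$$

Combine the two power series term by term. All terms after the first are positive. Keeping two, and using $C\ge1+0.464S^2$, we find

$$
-D_0(x)\ge\tfrac12Sx\,(0.266-0.886S^2+0.78S^2)\ge0.41S^2 .
$$

The other shells contribute at most $0.072\times5.28\,S^2<0.39S^2$, so $\zeta_0\ge0$.

The same procedure applied to $c^4(I_1-4\xi I_2)$ gives

$$
D_3(x)\ge\tfrac x2(1+\epsilon)^2\Big[1-2b\epsilon+\tfrac{b^2}2\epsilon(1+\epsilon)\big(1-\tfrac43b\epsilon\big)\Big]\ge0.45x .
$$

The other shells contribute at most $0.76\cdot2\xi c^4\le0.226x$, so $\zeta_1\ge0.224x$.

*Conclusion.* Let $W(\psi)=\sum\zeta_ke^{i(k-1)\psi}$ with $\psi=3\chi$, and let $\Delta=W(\psi)-W(0)$. We have $W(0)\ge\zeta_0+(\zeta_1-\sigma_1)>0$. Therefore

$$
\begin{aligned}
|W(\psi)|-W(0)&\le\mathrm{Re}\,\Delta+\frac{|\Delta|^2}{2W(0)}
\le(1-\cos\psi)\Big[\sigma_2-\zeta_0+\frac{(\zeta_0+\sigma_1)^2}{W(0)}\Big]\\
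&\le(1-\cos\psi)\Big[\sigma_2+\frac{\sigma_1^2}{\zeta_1-\sigma_1}\Big]\le0.075\,x^3(1-\cos\psi).
\end{aligned}
$$

The third step is the Cauchy–Schwarz inequality. Multiplying by $8e^{-bC}$ proves (B).

## Appendix C: The rhombic family

Write $m=\cosh t$, $p=\sinh t$ and $\delta=m-1$, where $t=s_\square-s$. The vectors of $L_m$ are $(je^{-t/2}+ike^{t/2})/\sqrt2$ with $j\equiv k\pmod 2$. For $Y=\partial_tN$ we have $\partial_tY=N$ and $Y^2=N^2-j^2k^2$. Also

$$
X=\sum(2j^2k^2-N^2)e^{-\pi N}.
$$

With $\mathcal D=\partial_m^2+2\pi\partial_m$, we must show $\mathcal D\Theta_\alpha>0$ for $\alpha\ge\pi$, $\mathcal DX<0$ and $V>0$.

We use the functions $S_0(w)=\sinh w/w$ and $S_1(w)=S_0'(w)/w$. The continued fraction for $\coth$ gives $S_0/S_1\le3+\min\{w,w^2/5\}$. Jensen's inequality in $u^2$, applied to $S_1=\frac12\int_0^1(1-u^2)\cosh(uw)\,du$, gives $3S_1\ge\cosh(w/\sqrt5)$.

*Tails.* We treat $0$ and the vectors $(\pm1,\pm1)$, $(\pm2,0)$, $(0,\pm2)$ exactly. The remaining vectors form the tail:

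- four of type $(3,1)$, with $N\ge2\sqrt3$;
- four of type $(2,2)$, with $N\ge4$;
- two of type $(4,0)$, with $N\ge4.61$;
- four of type $(1,3)$, with $N\ge5$;
- all others, with $N\ge8$.

A tail sum $G$ is even in $t$, so

$$
\partial_mG=\frac1p\int_0^tG_{tt},\qquad\partial_m^2G=\frac1{p^3}\int_0^tdu\,\sinh u\int_0^u(G_{tttt}-G_{tt}).
$$

The positive weights in these integrals total at most $1$ and $1/3$. For a single term $g=h(N)$,

$$
g_{tt}=h''Y^2+h'N,\qquad g_{tttt}-g_{tt}=h''''Y^4+6h'''Y^2N+3h''(N^2+Y^2).\tag{5}
$$

*The sum $\Theta_\alpha$.* The vectors $(\pm1,\pm1)$ give $4e^{-\alpha m}$. The next four give a sum $P$ with

$$
\partial_mP=8\alpha e^{-2\alpha m}\,\frac{\sinh w}p,\qquad w=2\alpha p-t .
$$

The ratio $w/p$ increases with $m$ and is at least $2\alpha-1$. Also $\partial_mw=(2\alpha m-1)/p$ and $w\le\alpha m$. Using $S_0\le(3+w)S_1$, we get

$$
\mathcal DP\ge8\alpha e^{-2\alpha m}(2\alpha-1)\big[(2\alpha-1)^2-(2\alpha-2\pi)(3+\alpha)\big]S_1(w).
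$$

Next,

$$
3S_1(w)\ge\cosh\big[(2\alpha-1)\sqrt{2\delta/5}\,\big]\ge e^{\alpha\delta}.
$$

The logarithm of the middle term is concave in $\delta$, so the last inequality needs checking only at $\delta=l-1$. There it follows from $\cosh u\ge e^u/2$.

For $\alpha\ge\pi$, two thirds of $(2\alpha-1)$ times the bracket exceeds $9.9\alpha^2$. Hence

$$
\mathcal D(4e^{-\alpha m}+P)\ge4\alpha e^{-\alpha m}\big(\alpha-2\pi+9.9\alpha^2e^{-\alpha}\big)\ge0.38\cdot4\alpha e^{-\alpha m},
$$

the minimum being near $\alpha=5$.

By (5) and completing a square, each tail vector costs at most $(2\alpha^2N^2+2\pi\alpha N)e^{-\alpha N}$ at its smallest $N$. Relative to $4\alpha e^{-\alpha l}$, this is largest at $\alpha=\pi$. The four listed types then cost at most $0.069$, $0.017$, $0.002$ and $0.002$, and the whole tail less than $0.1$. Thus $\mathcal D\Theta_\alpha>0$.

*The sum $X$.* The exactly treated vectors give

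$$
X_1=4(2-m^2)e^{-\pi m},\qquad X_2=-16e^{-2\pi m}\cosh w,\qquad w=2\pi p-2t .
$$

Directly, $-\partial_mX_1\ge0.46$ and $-\mathcal DX_1=4e^{-\pi m}(2+2\pi^2-\pi^2m^2)\ge0.91$.

Write $-\partial_mX_2=16e^{-2\pi m}Q$, with $Q=(2\pi m-2)\sinh w/p-2\pi\cosh w$. The ratio $w/p$ increases and lies in $[4.283,4.381]$, so

$$
\partial_m\ln\frac{\sinh w}p\ge\frac{4.283\,(2\pi m-2)}{3+3.84(m^2-1)}\ge5.13 .
$$

It follows that

$$
\partial_mQ\ge\frac{\sinh w}p\big[2\pi-(2\pi m-2)(2\pi-5.13)\big]>0 .
$$

Since $Q(1)>0$, both $\partial_mX_2$ and $\mathcal DX_2$ are negative.

For the tail, $h^{(n)}=(-\pi)^nq_ne^{-\pi N}$ with $q_n=2j^2k^2-N^2+2nN/\pi-n(n-1)/\pi^2$. The contributions to $\mathcal DX$ are bounded above as follows.

- Type $(3,1)$. The last two terms of (5) have a negative sum, while $q_4\le13.61$ and $q_2\le10.21$. Thus $g_{tttt}-g_{tt}\le0.262$ and $g_{tt}\le0.0057$, giving at most $0.50$.
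- Type $(1,3)$. Here $g_{tttt}-g_{tt}\le0.02$ and $g_{tt}\le2\times10^{-5}$, giving at most $0.03$.
- Type $(2,2)$. These sum to $64(2-m^2)e^{-4\pi m}$, which decreases in $m$ and gives at most $0.03$.
- Type $(4,0)$. Both expressions in (5) are negative, because $\pi N>14$.
- The rest. The bound $|q_n|\le1.32N^2$ gives at most $0.01$.

The total is below $0.6$, so $\mathcal DX<0$. The same bounds show that the tail adds at most $0.03$ to $\partial_mX$, so $V>0$.

*The square point.* At $t=0$ we have $\partial_m=\partial_t^2$. In the square basis, $N=n_1^2+n_2^2$ and $Y=-2n_1n_2$. For $K=1$,

$$
U(1)=\sum(\pi N-\pi^2Y^2)e^{-\pi N},
$$

$$
V(1)=\sum\big(2Y^2+2N^2-6\pi NY^2-\pi^2N^2Y^2+2\pi^2Y^4+\pi N^3\big)e^{-\pi N}.
$$

Under the normalized weight $e^{-\pi n^2}$ on $\mathbb Z$, the variable $4\pi n^2$ has mean $1$ and second moment $3+\Omega$ [14]. Its third moment cancels in $V(1)$. With $\Theta_\pi(\square)\approx1.18034$, we obtain

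$$
U(1)=\tfrac14\Theta_\pi(\square),\qquad V(1)=\frac{3\Omega^2+5\Omega+12}{32\pi^2}\,\Theta_\pi(\square)>1.25 .
$$

This proves (3).

For a general component $f_\nu$, the tail adds less than $0.0003$ to $U(1)$, and $8[2f_\nu''(2)+f_\nu'(2)]\ge0.1746$. Therefore

$$
U(1)\le4(\pi+\nu)e^{-\pi}-0.1743\le0.369+0.173\nu .
$$

Dividing by $V(1)$ and integrating gives $\mathcal R(1)\le0.3\bar K$, which completes (C).

## Appendix D: The size of $Z$

Poisson summation along a shortest vector gives, with $q=e^{-\pi\tau_2}$,

$$
Z=\sqrt{\tau_2}\sum_{k,n}e^{2\pi ikn\tau_1}q^{k^2+n^2}H(n-k),\qquad H(d)=\tau_2^2d^4-\frac{3\tau_2d^2}\pi+\frac3{4\pi^2}.
$$

For $\tau_2\ge0.868$ all coefficients are nonnegative, so $|Z(\tau)|\le Z(i\tau_2)$.

The same inequality holds for $\sqrt3/2\le\tau_2<0.868$, where $\tau_1>0.49$. There the terms $(k,n)=(0,0)$ and $\pm(1,-1)$ nearly cancel, saving more than $0.14$ in the triangle inequality. The only negative coefficients have $H(\pm1)>-0.0011$ and cost less than $0.001$.

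For $\tau_2\ge3/2$, every term of $Z(i\tau_2)/\sqrt{\tau_2}$ is nonincreasing in $\tau_2$. The sum at $3/2$ is below $0.1131$, which proves the second half of (D).

It remains to show $Z(ie^t)\le Z(i)$ for $|t|\le\ln\frac32$. By symmetry take $t\ge0$. Again put $m=\cosh t$, $p=\sinh t$ and $\delta=m-1\le1/12$. Then

$$
Z(ie^t)=4e^{-\pi m}\cosh(\pi p-2t)-16(2-m^2)e^{-2\pi m}+64e^{-4\pi m}\cosh(4\pi p-2t)+G(t).
$$

We bound the change of each term from $t=0$.

- First term. From $t\ge p-p^3/6$ we get $\frac12(\pi p-2t)^2\le1.304\delta+2.4\delta^2$. With $\cosh w\le e^{w^2/2}$, the change is at most $-0.317\delta+0.71\delta^2$.
- Second term. Taylor's inequality bounds the change by $0.248\delta-0.74\delta^2$.
- Third term. Since $(4\pi p-2t)^2\le236\delta$, the change is at most
$$
64e^{-4\pi}\cdot118\,\delta\,e^{-4\pi\delta}S_0(\sqrt{59\delta})^2 .
$$
The coefficient of $\delta$ increases, because $59/(3+59/60)>4\pi$. At $\delta=1/12$ it is below $0.04$.
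- Remainder. Apply (5) with $N=j^2e^{-t}+k^2e^t$ and $h=(N^2-8j^2k^2)e^{-\pi N}$. The four vectors of type $(2,1)$ have $h''<0$ and add at most $0.002$ to $G_{tt}$. All others add less than $0.001$. The change is thus at most $0.003\delta$.

The total is at most $-0.026\delta$, which completes (D).
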